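\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact size spectrum and approximations with proven errors
for nucleation under smooth external conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The equation for the universal size spectrum is solved, for every
growth exponent greater than one, by an explicit series which converges
during the whole nucleation period. The spectrum is shown to be a
positive mixture of shifted first iterations. For free molecular growth
a closed formula is obtained with an error proved to be less than
$8\cdot10^{-6}$ everywhere. The total number of droplets is determined
with a guaranteed error of $3\cdot10^{-5}$.
\end{abstract}

When a vapor is driven smoothly into a metastable state, droplets appear
in one short burst, and their size spectrum has a universal form
\cite{PRE}. This form solves a nonlinear integral equation without
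parameters. The usual analytical substitute for the solution is the first
iteration, a double exponential. It is used both in the classical theory
\cite{Review} and in later theories which include fluctuations of growth
\cite{Dub}. Kurasov \cite{K} proposed monodisperse and two stage
approximations and tested them against a numerical solution. A Gaussian
model was given in \cite{Gauss}. The accuracy of these formulas is measured
in percent, and we know of no proven error bound for them.

Here the problem is solved to any prescribed accuracy. For an arbitrary
growth exponent we obtain the exact representation (\ref{mix}), the
everywhere convergent series (\ref{series}), and elementary approximations
whose uniform error falls faster than any power of their order, see
(\ref{rate}). For the free molecular regime treated in \cite{K} we obtain
the closed formula (\ref{gB}) with the error bound (\ref{errB}). This bound
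is more than $2000$ times smaller than the actual errors of the
approximations of \cite{K} listed in Section 5, and more than $200$ times
smaller than the error of the second iteration. The last section gives
rigorous values of the universal constants and corrects the accepted total
number of droplets. No numerical solution of the equation is used. Every
decimal number that we derive is the value of an explicit formula.

\section{Main equations}

Let the number of molecules in a droplet grow as the power $m>1$ of its
age. The free molecular regime has $m=3$, and the diffusion regime has
$m=3/2$. In rescaled time $z$ the amount of condensed substance $g\ge0$ and
the spectrum $f$ obey
\begin{equation}\label{main}
g(z)=\frac1{\Gamma(m+1)}\int_{-\infty}^z(z-x)^m f(x)\,dx,
\qquad f(z)=e^{z-g(z)},
\end{equation}
where $\Gamma$ is Euler's function. The total number of droplets is
$N=\int_{-\infty}^\infty f\,dz$.

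In \cite{K} one has $m=3$, and a constant $c$ stands in place of $1/6$.
This only shifts the time. The quantities of \cite{K}, marked by the index
$K$, are
\begin{equation}\label{norm}
z_K=z-\ln 6c,\qquad f_K=f/(6c),\qquad N_K=N/(6c).
\end{equation}
The value $c=0.189$ is used there to put the maximum of the spectrum at
$z_K=0$.

Put $w=e^z$ and $\phi(w)=e^{-g}$, so that $f=w\phi$. Define
$$
(A\phi)(w)=\frac1{\Gamma(m)}\int_0^\infty s^{m-1}e^{-s}\phi(we^{-s})\,ds,
\qquad Aw^j=\frac{w^j}{(j+1)^m}.
$$
Since $(z-x)^m=m\int_x^z(u-x)^{m-1}du$, equation (\ref{main}) is equivalent
to
\begin{equation}\label{fix}
\phi=T\phi,\qquad (T\phi)(w)=\exp\Big(-\int_0^w(A\phi)(v)\,dv\Big).
\end{equation}
We write $\psi=A\phi=dg/dw$.

For $m=3$ the equation is related to the similarity equation of a laminar
mixing layer, as will be seen in Section 6. Local series in $e^z$,
estimates and numerical solutions are known in that setting \cite{KKS}.
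For the kindred Blasius problem, Euler summation was used in \cite{Boyd},
a convergent rational series for the main constant was found in
\cite{Varin}, and an approximation with a rigorous error was built in
\cite{CT}. These works are the closest to ours in aim.

\section{Iterations and the exact form of the spectrum}

Existence and uniqueness for $m=3$ were considered in \cite{Prop}. We need
a short proof for all $m$. If two measurable functions take values in
$[0,1]$, then
$|T\phi-T\tilde\phi|\le\int_0^wA|\phi-\tilde\phi|\,dv$. By induction
$$
|T^n\phi-T^n\tilde\phi|\le \frac{w^n}{(n!)^{m+1}} .
$$
Thus (\ref{fix}) has exactly one solution with values in $[0,1]$, and the
iterations converge to it from any such initial function.

Next we show that $T$ preserves a class of Laplace transforms. Arguments
of this type are familiar in the theory of size-biased distributions
\cite{Iks,HLS}. Consider the functions $\phi(w)=\langle e^{-wX}\rangle$,
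where $X\ge0$ is a random variable whose moments
$\mu_j=\langle X^j\rangle$ satisfy
\begin{equation}\label{mom}
\frac{\mu_j}{j!}\le\binom{j+m}{j}(m+1)^{-j}.
\end{equation}
The right side is the coefficient of $u^j$ in $H(u)=(1-u/(m+1))^{-m-1}$.
The function $\phi=1$ belongs to this class.

Let $S$ be independent of $X$ and have the density
$s^{m-1}e^{-s}/\Gamma(m)$. Then $A\phi=\langle e^{-wY}\rangle$ with
$Y=Xe^{-S}$, so $A\phi$ is completely monotone. The function
$e^{-b}$ is completely monotone whenever $b\ge0$ has a completely monotone
derivative, and a completely monotone function equal to $1$ at the origin
is the Laplace transform of a probability law \cite[XIII.4]{Feller}. Hence
$T\phi$ is such a transform.

Bernoulli's inequality gives
$$
\binom{j+m}{j}=\prod_{i=1}^j\Big(1+\frac mi\Big)
\le\prod_{i=1}^j\Big(1+\frac1i\Big)^m=(j+1)^m,
$$
and therefore
\begin{equation}\label{momY}
\frac{\langle Y^j\rangle}{j!}=\frac{\mu_j}{j!\,(j+1)^m}\le(m+1)^{-j}.
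\end{equation}
So the Taylor coefficients of $(T\phi)(-u)$ do not exceed those of
$$
\exp\int_0^u\frac{dv}{1-v/(m+1)}=H(u),
$$
and (\ref{mom}) is preserved.

The limit of $T^n1$ is continuous at $w=0$. By the continuity theorem
\cite[XIII.1]{Feller} it is again the transform of a probability law, and
(\ref{mom}) survives by Fatou's lemma. We have proved that the exact
spectrum is
\begin{equation}\label{mix}
f(z)=\big\langle\exp(z-Xe^z)\big\rangle ,
\end{equation}
where from now on $X$ and $Y$ refer to the solution. Differentiating
$d\phi/dw=-\phi\psi$ at $w=0$, we get all the moments:
\begin{equation}\label{rec}
\mu_0=1,\qquad
\mu_{n+1}=\sum_{j=0}^n\binom nj\frac{\mu_j\,\mu_{n-j}}{(j+1)^m}.
\end{equation}
For $m=3$ the moments $\mu_1,\dots,\mu_7$ are
$$
1,\quad\frac98,\quad\frac{17}{12},\quad\frac{1525}{768},\quad
\frac{1971}{640},\quad\frac{484183}{92160},\quad 9.80063\ldots
$$

The first iteration $\exp(z-e^z)$ amounts to replacing $X$ by its mean
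value $1$. The variance of $X$ is $2^{-m}$, which explains why this
iteration works well for fast growth.

We shall use two further facts. First, successive Taylor polynomials of
$\phi$ and of $\psi$ bound these functions alternately from above and from
below for all $w\ge0$, because this is true of $e^{-w}$. Second,
(\ref{main}) gives $g(z)\ge{\rm const}\cdot z^m$ for $z>0$ with a positive
constant. Hence $N=\langle1/X\rangle$ is finite, $X>0$ with probability
one, and dominated convergence in (\ref{main}) yields
\begin{equation}\label{asym}
g(z)\sim\gamma z^m\quad(z\to\infty),\qquad\gamma=N/\Gamma(m+1).
\end{equation}

\section{Convergent approximations}

Representation (\ref{mix}) allows us to sum the Taylor series during the
whole nucleation period. Put
$$
t=\frac{w}{w+2m},\qquad 0<t<1 .
$$
The Laguerre polynomials $L_k(x)=\sum_j\binom kj(-x)^j/j!$ have the
properties
$$
e^{-xt/(1-t)}=(1-t)\sum_{k\ge0}L_k(x)t^k,\qquad
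|L_k(x)|\le e^{x/2}\quad(x\ge0),
$$
and $L_k(x)\to0$ as $k\to\infty$ for each $x>0$
\cite[(5.1.9), (7.21.3), Theorem 8.22.1]{Szego}. Take $x=2mY$ and average.
Inequality (\ref{momY}) gives $\langle e^{mY}\rangle\le m+1$, so
$$
\psi=(1-t)\sum_{k\ge0}\ell_kt^k,\qquad
\ell_k=\sum_{j=0}^k\binom kj\frac{(-2m)^j\mu_j}{j!\,(j+1)^m},\qquad
|\ell_k|\le m+1 .
$$
Integration with $dw=2m\,dt/(1-t)^2$ gives the solution of (\ref{main}):
\begin{equation}\label{series}
g=2m\sum_{j\ge1}\frac{\ell_0+\dots+\ell_{j-1}}{j}\,t^j .
\end{equation}
The series converges for every real $z$. For integer $m$ its coefficients
are rational.

To get approximations with errors of known sign, replace each $\ell_k$ with
$k\ge n$ by $m+1$:
$$
\psi_n=(1-t)\sum_{k<n}\ell_kt^k+(m+1)t^n,\qquad
g_n=\int_0^w\psi_n\,dw,\qquad f_n=we^{-g_n}.
$$
The function $g_n$ is elementary. It is a linear combination of $w$,
$\ln(1-t)$ and powers of $t$. The difference
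$$
\psi_n-\psi=(1-t)\sum_{k\ge n}(m+1-\ell_k)t^k
$$
decreases with $n$ and lies between $0$ and $2(m+1)t^n$. Consequently $f_n$
increases to $f$, and
\begin{equation}\label{point}
0\le g_n-g\le2(m+1)wt^n,\qquad 0\le1-f_n/f\le2(m+1)wt^n .
\end{equation}

The convergence is uniform. Let $W=n/(\ln n)^{m+1}$, and let $n$ be so
large that $W\ge2m$. For $w\le W$ we have
$$
t^n\le e^{-2mn/(W+2m)}\le e^{-m(\ln n)^{m+1}} .
$$
In this region we use (\ref{point}), together with $f\le N$, which follows
from (\ref{mix}). For $w>W$ we use $0\le f-f_n\le f$, the asymptotics
(\ref{asym}), and $\ln W\sim\ln n$. The result is
\begin{equation}\label{rate}
\sup_z|f-f_n|+\int_{-\infty}^\infty|f-f_n|\,dz
\le\exp\big(-(\gamma-o(1))(\ln n)^m\big).
\end{equation}

The total number of droplets is an explicit limit as well:
\begin{equation}\label{Nlim}
N=\lim_{n\to\infty}\sum_{j=1}^n\binom nj
\frac{(-1)^{j-1}(2m)^j\mu_{j-1}}{j!}.
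\end{equation}
Indeed, the sum equals $N-\langle L_n(2mX)/X\rangle$. The last average
tends to zero by dominated convergence, since $\langle e^{mX}/X\rangle$ is
finite by (\ref{mom}) and the finiteness of $N$.

\section{Elementary approximation}

In the rest of the paper $m=3$. We use the notation
$$
r=\frac w6,\qquad t=\frac r{1+r},\qquad y=1-t,\qquad
D=\frac d{dz}=ty\frac d{dt},
$$
and $I$ denotes integration over $z$ from $-\infty$. The number of droplets
formed up to the moment $z$ is
$$
Q=If=6\int_0^t\phi\,y^{-2}dt,\qquad\text{and}\qquad g=I^3Q .
$$
The operator $I^3$ preserves inequalities. Each function $h$ to which we
apply $D^3$ below vanishes at $z=-\infty$ with its first two derivatives,
so $h=I^3D^3h$. It is therefore enough to compare third derivatives.

The coefficients $\ell_k$ begin with $1,\ 1/4,\ 1/4,\ 13/64$. Setting
$\ell_k=1/4$ for all $k\ge1$, we get
\begin{equation}\label{gA}
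g_A=\frac32r+\frac92\ln(1+r),\qquad
f_A=we^{-w/4}\Big(1+\frac w6\Big)^{-9/2}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{D3A}
D^3g_A=P+\frac92t^4+\frac{3t^5}{2y},\qquad
P=6t-12t^2+\frac{21}2t^3-3t^4 .
\end{equation}
The number of droplets in this approximation is
$$
Q_A=6\int_0^tq\,dt,\qquad q=y^{5/2}e^{-3r/2}.
$$
Its final value is found by four integrations by parts:
$$
N_A=\frac{162E-48}{35}=1.128214\ldots,\qquad
E=\sqrt{\frac{2\pi}3}\,e^{3/2}\,{\rm erfc}\sqrt{\frac32}=0.540046\ldots
$$
We shall trap the exact $Q$ between two polynomials in three steps.

\medskip
{\it Step 1. Bounds for $Q_A$.} For a constant $\kappa$ put $k=5\kappa/6$
and
$$
p=\frac16\frac d{dt}(P-\kappa t^5)=1-4t+\frac{21}4t^2-2t^3-kt^4 .
$$
We have $p(0)=q(0)=1$ and $y^2dq/dt=-(4-5t/2)q$. Hence
$$
y^2q\,\frac d{dt}\frac pq
=t^3\Big[\frac{11}8-4k+(4k-1)t-\frac32kt^2\Big].
$$
For $\kappa=0.45$ the bracket is $-1/8+t/2-9t^2/16$. Its discriminant is
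negative, so it is negative everywhere and $p\le q$.

For $\kappa=0.37$ the bracket is positive at $t=0$ and has exactly one
positive root. So $p-q$ is positive at first and changes sign at most once.
The function $P-0.37t^5-Q_A$ thus has its minimum at an end of $[0,1]$. Its
values at the ends are $0$ and $1.13-N_A>0$. We conclude that
\begin{equation}\label{QA}
P-0.45\,t^5\le Q_A\le P-0.37\,t^5 .
\end{equation}

\medskip
{\it Step 2. Bounds for the condensed substance.} Let $\tilde Q$ be any
continuous function in the strip
\begin{equation}\label{strip}
P-0.45\,t^5\le\tilde Q\le P-0.285\,t^5 .
\end{equation}
Put $\tilde g=I^3\tilde Q$ and $\eta=g_A-\tilde g$. By (\ref{D3A}),
$$
0\le D^3\eta\le\frac92t^4+0.45\,t^5+\frac{3t^5}{2y}.
$$
The right side does not exceed
$D^3(3r/2)=\frac32(t+t^2+t^3+t^4)+3t^5/(2y)$. It also does not exceed
$9t^4/(2y)$. Further,
$$
D^3(t^4y^{-5/2})=t^4y^{-5/2}
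\Big(64-\frac{183}2t+\frac{225}4t^2-\frac{105}8t^3\Big)\ge\frac{64t^4}y ,
$$
because the cubic polynomial is at least $64y(1-t/2)\ge64y^{3/2}$ on
$[0,1]$. Therefore
\begin{equation}\label{eta}
0\le\eta\le\frac32r,\qquad\eta\le\frac9{128}\,t^4y^{-5/2}.
\end{equation}
We also need a lower bound for $\tilde g$ at large times. The inequality
$(1-t)(1-t/4)^3\ge1-7t/4$ gives
$$
D^3\Big[8\ln\Big(1+\frac w8\Big)\Big]=\frac{6ty(1-7t/4)}{(1-t/4)^3}
\le6ty^2\le P-0.45\,t^5,
$$
and so
\begin{equation}\label{low}
\tilde g\ge8\ln(1+w/8).
\end{equation}

\medskip
{\it Step 3. Invariance of the strip.} One iteration takes $\tilde Q$ to
$$
\hat Q=6\int_0^te^{-\tilde g}y^{-2}dt=6\int_0^tq\,e^{\eta}dt .
$$
By (\ref{eta}),
$$
0\le q(e^\eta-1)\le y^{5/2}\eta\,e^{\eta-3r/2}\le\frac9{128}t^4 .
$$
Thus $0\le\hat Q-Q_A\le\frac{27}{320}t^5\le0.085\,t^5$. Together with
(\ref{QA}) this places $\hat Q$ in the strip (\ref{strip}).

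Now start the iterations from $e^{-g_A}$. The function $Q_A$ lies in the
strip, hence so do all its iterates. By Section 2 they converge to $Q$. So
the exact $Q$ satisfies (\ref{strip}), and the exact $g$ satisfies
(\ref{eta}) and (\ref{low}). In particular, for all $z$,
\begin{equation}\label{sand}
we^{-w/4}\Big(1+\frac w6\Big)^{-9/2}\le f\le w\Big(1+\frac w8\Big)^{-8}.
\end{equation}
Since $f_A\le f$, the integral error of $f_A$ equals $N-N_A$. By
(\ref{N}) below it is less than $0.15\%$ of $N$.

\section{Polynomial approximation for the number of droplets}

The strip (\ref{strip}) is narrow. Take in it the polynomial
$$
Q_B=P-\frac38t^5,\qquad |Q-Q_B|\le0.09\,t^5 .
$$
Expanding in powers of $t$, one checks that
$$
64\,Q_B=72t+162\,Dt+109\,D^2t+D^3(41t+t^2).
$$
Also $It=\ln(1+r)$, $I^2t=F_2(r)$ and $I^3t=F_3(r)$, where
$F_j(r)=-{\rm Li}_j(-r)$ are the Fermi--Dirac integrals. Hence
$g_B=I^3Q_B$ has the closed form
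\begin{equation}\label{gB}
g_B=\frac{72F_3(r)+162F_2(r)+109\ln(1+r)+41t+t^2}{64},\qquad
f_B=we^{-g_B}.
\end{equation}

To estimate the error, note that
$$
D^3(t^5y^{-2})=t^5\Big(\frac8{y^2}+\frac{21}y+36+60y\Big)\ge122\,t^5 .
$$
Here the inequality of the means gives $8/y^2+15y+15y>36$ and
$21/y+30y>50$. Since $0.09/122<1/1350$, we get
\begin{equation}\label{delta}
|g-g_B|\le\delta(r)\equiv\frac{r^5}{1350\,(1+r)^3}.
\end{equation}
Both $g$ and $g_B$ obey (\ref{low}). Therefore
$$
|f-f_B|\le w\Big(1+\frac w8\Big)^{-8}\delta
=\frac{r^6}{225\,(1+r)^3(1+3r/4)^8}.
$$
The right side is largest at the positive root of $5r^2-2r-8=0$, where it
equals $7.79\ldots\cdot10^{-6}$. To bound its integral over $dz=dr/r$,
replace $1+r$ by $1+3r/4$. This gives the beta integral
$(4/3)^6/(225\cdot1260)$. Finally,
\begin{equation}\label{errB}
\sup_z|f-f_B|<8\cdot10^{-6},\qquad
\int_{-\infty}^\infty|f-f_B|\,dz<2\cdot10^{-5}.
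\end{equation}

Some values of (\ref{gB}) are collected in the table.
\begin{center}
\begin{tabular}{c|cccc}
$r$&$F_2$&$F_3$&$g_B$&$f_B$\\ \hline
$1/8$&0.1212966&0.1231156&0.717510&0.3659744\\
$1/4$&0.2359003&0.2427120&1.378965&0.3777586\\
$1/2$&0.4484142&0.4725978&2.572557&0.2290204\\
$1$&0.8224670&0.9015427&4.600840&0.0602604\\
$2$&1.4367464&1.6682834&7.818685&0.0048258\\
$4$&2.3699398&2.9671077&12.600480&0.0000809
\end{tabular}
\end{center}
They follow from $F_j(r)=\sum_{n\ge1}(-1)^{n-1}r^n/n^j$ for $r\le1$ and from
the inversion formulas
$$
F_2(r)=\frac{\pi^2}6+\frac{\ln^2r}2-F_2(1/r),\qquad
F_3(r)=\frac{\pi^2}6\ln r+\frac{\ln^3r}6+F_3(1/r).
$$

Now we can compare with the earlier formulas. Take $c=0.189$ and $z_K=0$,
that is, $w=1.134$. Formulas (\ref{gA}) and (\ref{eta}) give
$f_K=0.3456$ to four decimals. At this point the approximations of \cite{K}
have the following values.
\begin{center}
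\begin{tabular}{l|c}
first iteration, $f_{mono\,3}$, $f_{mono\,5}$&0.322\\
shifted first iteration, $f_{mono\,4}$, $f_{mono\,6}$&0.368\\
$f_{mono\,1}$, $f_{mono\,2}$&0.284\\
two stage scheme with the boundary $z_K=-1$&0.329
\end{tabular}
\end{center}
Each of them is in error by more than $0.016$. In the same normalization
the error of $f_B$ is below $7.1\cdot10^{-6}$ at every point.

The second iteration $T^21$ corresponds to
$$
g\approx\sum_{j\ge1}\frac{(-1)^{j-1}w^j}{(j-1)!\,j^4}.
$$
At $w=3$ it gives the spectrum $0.2310$, while the true value is $0.2290$.
Its error is thus more than $200$ times the bound (\ref{errB}).

\section{Balance property}

It was observed in \cite{K} that the total number of droplets depends only
weakly on the position of the model monodisperse peak. The exact spectrum
has a property of the same kind. Replace it by equidistant monodisperse
peaks with a step $h$, and put
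$$
N(h,z_0)=h\sum_{k=-\infty}^\infty f(z_0+kh).
$$
According to (\ref{mix}),
$f(z)=\langle X^{-1}G(z+\ln X)\rangle$ with $G(z)=\exp(z-e^z)$. The Fourier
transform of $G$ is $\Gamma(1+i\omega)$, and
$|\Gamma(1+i\omega)|^2=\pi\omega/\sinh\pi\omega$. Apply the Poisson
summation formula to $G$ and average, using $\langle1/X\rangle=N$. For every
position $z_0$ we get
\begin{equation}\label{comb}
\Big|\frac{N(h,z_0)}N-1\Big|\le2\sum_{j\ge1}|\Gamma(1+2\pi ij/h)| .
\end{equation}
For $h=\ln2$ the right side is $9.88\ldots\cdot10^{-6}$.

This allows us to find $N$ from the points $r=2^k$. We split the sum of the
values of $f$ into three parts.
\begin{itemize}
\item The six values of $f_B$ in the table add up to $1.0379205$. At each
point $|f-f_B|\le f_B(e^\delta-1)$ by (\ref{delta}). These errors, together
with rounding, add up to less than $1.3\cdot10^{-5}$.

\item For $r\le1/16$, that is $w\le3/8$, we use the alternating Taylor
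bounds for $\phi$. The sum over these points lies between successive partial
sums of
$$
\sum_{j\ge0}\frac{(-1)^j\mu_j\,(3/8)^{j+1}}{j!\,(1-2^{-j-1})}.
$$
The sums ending at $j=6$ and $j=7$ give $0.591988\pm10^{-6}$.

\item Since $D^2g>0$, the function $\ln f$ is concave in $z$, and the
ratios of successive values decrease. The ratio of the values at $r=4$ and
$r=2$ is below $0.02$. So the points $r\ge8$ contribute less than
$2\cdot10^{-6}$.
\end{itemize}
The whole sum is $1.629909\pm1.7\cdot10^{-5}$. Multiplying by $\ln2$ and
using (\ref{comb}), we come to
\begin{equation}\label{N}
1.12974<N<1.12980 .
\end{equation}

The maximum of the spectrum is at the only root $w_*$ of $Dg=1$, where
$$
Dg=w\psi=\sum_{j\ge0}\frac{(-1)^j\mu_jw^{j+1}}{j!\,(j+1)^3}.
$$
At $w=1.1358$ the partial sum ending at $j=6$ is an upper bound, and it is
less than $0.99999$. At $w=1.1359$ the partial sum ending at $j=7$ is a lower
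bound, and it exceeds $1.00004$. So $w_*$ lies between these two points.
The constant $c=w_*/6$ which centers the spectrum, and the corresponding
number of droplets (\ref{norm}), satisfy
$$
0.18930<c<0.18932,\qquad0.9945<N_K<0.9948 .
$$
With the rounded constant $c=0.189$ one gets $0.9962<N_K<0.9963$. Thus the
value $1.00$ of \cite{K} is not exactly unity, and the value $1.002$ quoted
in \cite{Disp} is too large by more than half a percent.

There is also an exact balance between the number of droplets and the width
of the spectrum. Denote $D$ by a prime. From $g''''=f$ and $f'=(1-g')f$ it
follows that $(1-g')g'''+\frac12g''^2-f$ is constant. It vanishes at
$z=-\infty$, so
\begin{equation}\label{first}
f=(1-g')g'''+\frac12g''^2 .
\end{equation}
For $U=g'-1$ this is the equation $U'''+UU''-\frac12U'^2=0$ of a mixing
layer with zero pressure gradient \cite{KKS}, mentioned in Section 1.

Let $\bar z$ and $\sigma^2$ be the mean and the variance of the normalized
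spectrum $f/N$. By (\ref{asym}), as $z\to\infty$ the relations
$$
g'''=N,\qquad g''=N(z-\bar z),\qquad
g'=\frac N2\big((z-\bar z)^2+\sigma^2\big)
$$
hold up to terms which decay faster than any power of $z$. Substitution in
(\ref{first}) gives $N-N^2\sigma^2/2=0$, that is,
$$
N\sigma^2=2 .
$$
Together with (\ref{N}) this gives $1.7702<\sigma^2<1.7704$, whereas the
double exponential has the variance $\pi^2/6=1.6449\ldots$

\begin{thebibliography}{99}

\bibitem{PRE} V.B. Kurasov, Phys. Rev. E {\bf 49}, 3948 (1994).

\bibitem{Review} F.M. Kuni, A.K. Shchekin, A.P. Grinin, Theory of
heterogeneous nucleation for vapor undergoing a gradual metastable state
formation, Phys. Usp. {\bf 44}, 331 (2001).

\bibitem{Dub} V.G. Dubrovskii, J. Chem. Phys. {\bf 131}, 164514 (2009);
V.G. Dubrovskii, M.V. Nazarenko, J. Chem. Phys. {\bf 132}, 114507 (2010).

\bibitem{K} V. Kurasov, Various approximations for nucleation kinetics
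under smooth external conditions, arXiv:cond-mat/0410043.

\bibitem{Gauss} V. Kurasov, A simple method to determine parameters of
embryos distribution in homogeneous nucleation under dynamic conditions,
arXiv:cond-mat/0207508.

\bibitem{KKS} N. Konyukhova, S. Kurochkin, M. Soloviev, Correct statement,
analysis and numerical solution of singular nonlinear problems for
self-similar solutions to the boundary layer equations with zero pressure
gradient, arXiv:1804.06301.

\bibitem{Boyd} J.P. Boyd, The Blasius function in the complex plane,
Experiment. Math. {\bf 8}, 381 (1999).

\bibitem{Varin} V.P. Varin, A solution of the Blasius problem, Comput.
Math. Math. Phys. {\bf 54}, 1025 (2014).

\bibitem{CT} O. Costin, S. Tanveer, Analytical approximation of Blasius'
similarity solution with rigorous error bounds, arXiv:1303.1416.

\bibitem{Prop} V. Kurasov, Some properties of evolution equation for
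homogeneous nucleation period under the smooth behavior of initial
conditions, arXiv:cond-mat/0503238.

\bibitem{Iks} A.M. Iksanov, On perpetuities related to the size-biased
distributions, arXiv:math/0209012.

\bibitem{HLS} C.-Y. Hu, G.D. Lin, J.M. Stoyanov, Characterization of
probability distributions via functional equations of power-mixture type,
arXiv:2009.09148.

\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its
Applications, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American
Mathematical Society, 1975.

\bibitem{Disp} V. Kurasov, Dispersion of nucleation under the smooth
variation of external conditions, arXiv:cond-mat/0412141.

\end{thebibliography}

\end{document}
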